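\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A polynomial-cost projection method for metastable lifetimes of spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Probability flows projected onto a few smeared order parameters are shown to give the whole lifetime distribution of a metastable spin system, to any prescribed accuracy and at a cost polynomial in the volume, however long the lifetime. We prove this, with no assumption on the free-energy landscape, for Ising and Potts models consisting of a rapidly relaxing part and a fixed number of ferromagnetic collective terms. For Ising ferromagnets in this class, the mean lifetime and every higher moment are obtained with arbitrarily small relative error.
\end{abstract}
\maketitle

A metastable magnet can outlive any feasible simulation, since its lifetime grows exponentially with the free-energy barrier. Kolesik, Novotny, and Rikvold \cite{KNR}, following Schulman \cite{Schulman} and Lee {\it et al.}\ \cite{Lee}, addressed this problem by projecting the probability flow onto the order parameter and sampling it while a moving wall forces the escape. Their mean lifetime is exact at zero forcing speed, where no time is saved, and their higher moments are approximate even there. Here we give a projection method which has neither restriction, and we prove that its cost is polynomial for a large class of models.

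Exactness of the projected mean has since been established for general dynamics and clusterings \cite{SN,AWZ}, provided that the correct nonequilibrium ensemble is available. Splitting methods are unbiased \cite{AMS}, but this does not limit their variance. The sampling bounds of Ref.~\cite{CW} are polynomial in the number of states, which for spins is exponential in the volume, and the compression bounds of Ref.~\cite{FL} are in equilibrium-weighted norms. Sharp asymptotic lifetimes are known for certain mean-field models \cite{BBI,BHM}, and coarser estimates for random graphs \cite{BHMPS,CHK}. Closest to the present work are the polynomial {\em equilibrium} algorithms of Koehler, Lee, and Risteski \cite{KLR} and of Koehler, Lee, and Vuong \cite{KLV}, whose Hubbard-Stratonovich decomposition we borrow. To our knowledge, no such guarantee was available for the lifetimes of these models. We first state the result, then describe the static and dynamic parts of the method, and finally prove the error bounds.

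Consider $V$ spins $x_i\in\{0,\dots,q-1\}$ with the Gibbs distribution
\begin{equation}
\pi(x)\propto e^{-{\cal H}_0(x)+|m(x)|^2/2},\qquad m(x)=\sum_i m_i(x_i)\in\mathbb R^k .
\label{model}
\end{equation}
The temperature and the external fields are absorbed in ${\cal H}_0$ and in the order parameter $m$. The numbers $q$ and $k$ are fixed, and so is a bound $D$ on the distance by which one spin flip can move $m$. Both $|{\cal H}_0|$ and $|m|$, and the cost of evaluating them, are bounded by polynomials in $V$.

For a distribution $\nu$, put ${\cal G}_\nu(f)=V^{-1}\sum_i\langle{\rm Var}_i f\rangle_\nu$, where ${\rm Var}_i$ is the variance over spin $i$ with the others held fixed. This is the Dirichlet form of the Glauber dynamic for $\nu$. We require that ${\cal H}_0$ on its own relax rapidly in arbitrary fields. That is, for a known polynomial $t_0(V)\ge1$,
\begin{equation}
{\rm Var}_\nu f\le t_0\,{\cal G}_\nu(f)
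\label{fast}
\end{equation}
for all $f$ and all $\nu\propto\exp[-{\cal H}_0+\sum_iH_i(x_i)]$. Nothing is required of $\pi$ itself, which may have many wells separated by barriers of order $V$.

Three examples show the scope of this condition. The first is the simple-cubic 3-state Potts model of Ref.~\cite{KNR} with an added long-range attraction, $m=(\beta J_\infty/V)^{1/2}(n_0,n_1,n_2)$, where $n_\sigma$ counts the spins in state $\sigma$ and $J_\infty>0$ is arbitrary. For $6\tanh(\beta|J|/2)<1$, Dobrushin's condition holds in all fields and gives $t_0=O(V)$ \cite{Wu}. The second is the nearest-neighbor Ising ferromagnet in any dimension, anywhere above its own critical temperature, with $k$ long-range terms of any strength added. Strong spatial mixing then holds uniformly in the fields \cite{DSS}, and the usual block argument gives $t_0=O(V)$ \cite{Martinelli}.

The third example is any Ising model with weight $\exp(\frac12x\cdot Ax+H\cdot x)$, in $\pm1$ notation, for which $A$ has bounded norm and all but its $k$ largest eigenvalues lie in an interval of length $\alpha<1$. Subtracting a positive matrix of rank $k$ leaves an ${\cal H}_0$ with $t_0=V/(1-\alpha)$ \cite{EKZ}. This covers the Hopfield model with $k$ patterns in random fields. By Friedman's eigenvalue bound \cite{Friedman}, it also covers the purely nearest-neighbor ferromagnet on a large random regular graph of degree $\Delta$ when $4\beta J\sqrt{\Delta-1}<1$. For $\Delta\ge18$ this range extends into the ordered phase, $(\Delta-1)\tanh\beta J>1$.

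The dynamic may be any single-spin-flip rule which obeys detailed balance and whose flip probabilities are at least a fixed fraction $\chi\le1$ of the Glauber ones. The Metropolis rule is included. Attempts are made at random sites at the times of a unit-rate Poisson process, and $P$ is the transition matrix of one attempt. Let $n(x)$ be the number of spins in state $1$, and let $B=\{n\ge N\}$ with $1\le N\le V$. The lifetime $T$ is the time taken to reach $B$ from a given configuration $x_0$. We write $S(t)={\rm Prob}(T>t)$ and $\tau=\langle T\rangle$, and denote by $\tau_{\max}$ the largest mean lifetime over all initial configurations.

Given $\epsilon,\zeta\in(0,\frac12)$, the method uses an expected number of arithmetic operations polynomial in $V$, $1/\epsilon$, and $\ln(1/\zeta)$. With probability at least $1-\zeta$ it has the following properties.

1. It yields a function $\hat S$, each value of which has polynomial cost, such that for all $t>0$
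\begin{equation}
S\bigl((1+\epsilon)t\bigr)-\epsilon\le\hat S(t)\le S\bigl((1-\epsilon)t\bigr)+\epsilon .
\label{main}
\end{equation}

2. For any fixed integer $p\ge1$, it yields $\langle T^p\rangle$ with an error of at most $\epsilon\,\tau_{\max}^p$.

3. For an Ising ferromagnet with the Glauber or Metropolis dynamic, started with all spins in state $0$, it yields $\tau$ and every fixed moment with a {\em relative} error of at most $\epsilon$.

The cost bound involves neither the barrier heights nor the weakness of the field.

We begin with the statics. Let $\rho\ge\max(1,\max|m|)$ be a polynomially bounded integer. The projected states, which we call labels, are the $M$ points $a$ of the grid of spacing $1/(4\rho)$ in $[-\rho,\rho]^k$. A configuration is assigned to label $a$ with probability
\begin{equation}
\kappa_a(x)=e^{-|a-m(x)|^2/2}/\theta(x),
\end{equation}
where $\theta\le M$ is the normalization. For neighboring labels the exponents differ by at most $\frac12$, so $\kappa_{a'}\ge\kappa_a/2$. Moreover, $\theta$ is a product of $k$ sums, each between $4\rho e^{-1/2}$ and $1+4\rho\sqrt{2\pi}$. Hence it varies with $x$ by a factor of at most $5^k$. We sample the ensembles
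\begin{equation}
\pi_{a\lambda}(x)=\pi(x)\kappa_a(x)e^{\lambda n(x)}/Z_{a\lambda},\qquad\lambda=0,\tfrac1V,\tfrac2V,\dots,\lambda_{\max},
\end{equation}
and abbreviate $\pi_a=\pi_{a0}$ and $w_a=Z_{a0}$. Here $\lambda_{\max}$ is a polynomial integer bound on $-\ln\pi_a(x)$, and $M'$ denotes the number of pairs $(a,\lambda)$.

The Gaussian cancels the collective term, leaving $\pi_{a\lambda}\propto e^{-{\cal H}_0+a\cdot m+\lambda n}/\theta$. Up to the factor $1/\theta$, this is one of the distributions in Eq.~(\ref{fast}). A variance is a minimum of mean squares, so that factor costs at most $5^k$. With $t_*=5^kt_0/\chi$,
\begin{equation}
{\rm Var}_{\pi_{a\lambda}}f\le\chi t_*\,{\cal G}_{\pi_{a\lambda}}(f).
\label{poincare}
\end{equation}
The Glauber dynamic for $\pi_{a\lambda}$ therefore samples it with total-variation error $\zeta'$ in $t_*\ln[1/(\zeta'\min\pi_{a\lambda})]$ attempts, up to a constant \cite{LP}. Taking $\zeta'$ much smaller than $\zeta$ divided by the number of samples, we may treat all samples as exact. The ratio of two neighboring $Z_{a\lambda}$ is the average of an observable lying between $1/e$ and $e$. Multiplying such ratios and using $\sum_aw_a=1$ gives every $Z_{a\lambda}$ to any inverse-polynomial relative accuracy at polynomial cost.

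Next, we project the dynamics. Fix a small rate $r\le1$. A {\em segment} is a sequence $X_0,\dots,X_j$ generated by $P$, ignoring absorption, whose length is $j\ge0$ with probability $r/(1+r)^{j+1}$. With $X_0$ drawn from $\pi$, the projected flows are
\begin{equation}
\begin{split}
C_{ab}&=r\,\langle\kappa_a(X_0)\kappa_b(X_j);\ \text{the segment avoids }B\rangle,\\
C_{a\partial}&=r\,\langle\kappa_a(X_0);\ \text{the segment meets }B\rangle .
\end{split}
\end{equation}
Detailed balance gives $C_{ab}=C_{ba}$, and $\sum_bC_{ab}+C_{a\partial}=rw_a$. The projected chain jumps from $a$ to $b$ at rate $C_{ab}/w_a$ and is absorbed, in the state $\partial$, at rate $C_{a\partial}/w_a$. Its initial distribution is $\mu_a=\langle\kappa_a(X_j);\ \text{the segment avoids }B\rangle$ for segments started at $x_0$. Any missing mass is absorbed at once.

The flows that matter are exponentially small. We measure them by shooting in both time directions, as in reactive-flux calculations \cite{Chandler,Hummer}, from a mixture of ensembles \cite{VG}. Choose $(a,\lambda)$ uniformly, draw $x$ from $\pi_{a\lambda}$, and run two independent segments from $x$. Reverse the first and join it to the second to form $X_0,\dots,X_j$. Put
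\begin{equation}
\psi(x)=\sum_{a,\lambda}\frac{\kappa_a(x)e^{\lambda n(x)}}{Z_{a\lambda}},\qquad\Psi=\sum_{i=0}^j\psi(X_i).
\end{equation}
The point $x$ has distribution $\pi\psi/M'$. Summing over its position in the joined sequence shows that this sequence has $r\Psi/[(1+r)M']$ times its probability as an equilibrium segment. Consequently,
\begin{equation}
Y=(1+r)M'\kappa_*/\Psi
\label{Y}
\end{equation}
is an unbiased estimate of $C_{ab}$ if $\kappa_*=\kappa_a(X_0)\kappa_b(X_j)$ for sequences avoiding $B$ and $\kappa_*=0$ otherwise. It estimates $C_{a\partial}$ if $\kappa_*=\kappa_a(X_0)$ for sequences meeting $B$ and $\kappa_*=0$ otherwise. We average $Y$ over many sequences and symmetrize in $a$ and $b$. Measured quantities are marked by hats.

For an absorbing chain with generator $L$, write $U=s(s-L)^{-1}$, acting on functions which vanish on the absorbing set. Let $\eta$ be a small fixed multiple of $\epsilon$, and set
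\begin{equation}
\ell=\ln\Bigl(1+\frac1{\min\pi}\Bigr),\qquad z=\lceil\eta^{-3}\rceil,\qquad r=\frac{\eta}{zt_*(1+\ell)} .
\end{equation}
Any polynomial upper bound may be used for $\ell$. For $t\ge2z/r$ the output is
\begin{equation}
\hat S(t)=\hat\mu\cdot\hat U^z1,\qquad s=z/t ,
\label{output}
\end{equation}
which requires only linear algebra on $M$ states. For $t<2z/r$ it is the empirical survival function of direct runs stopped at that polynomial time. Polynomially many short runs determine this function uniformly, and $\mu$ in the $\ell^1$ norm, to within $\eta$.

The reason for these definitions is that the projected chain is {\em exact} for a slightly modified spin dynamic. Interrupt the system at the times of a Poisson process of rate $r$. At each interruption, draw a label $a$ with probability $\kappa_a(x)$ and replace the configuration by a fresh sample from $\pi_a$. A sample lying in $B$ counts as absorption. The new configuration depends on the past only through $a$, so the labels form a Markov chain with initial distribution $\mu$ and transition probabilities $C_{ab}/(rw_a)$. Holding each label for an independent exponential time of rate $r$ gives the projected chain. The proof now rests on three estimates, which control the effect of the interruptions, the sensitivity to errors in the flows, and the noise in $Y$.

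The first estimate says that interruptions are harmless from every initial configuration, although exponentially many may occur in one lifetime. If $U$ and $U'$ belong to the original and the interrupted dynamics, then for all $s>0$ and $0\le f\le1$
\begin{equation}
\max_x|U'f(x)-Uf(x)|\le rt_*(1+\ell).
\label{first}
\end{equation}
To prove it, note that an interruption has the reversible kernel $K(x,y)=\sum_a\kappa_a(x)\pi_a(y)$, with Dirichlet form ${\cal E}_K(f)=\sum_aw_a{\rm Var}_{\pi_a}f$. Conditioning on the label can only lower a mean conditional variance, so $\sum_aw_a{\cal G}_{\pi_a}\le{\cal G}_\pi$. Let the interruption rate be $r'\in[0,r]$, and write the Dirichlet form of the resulting dynamic as ${\cal E}(f,g)=\sum W\,\nabla f\,\nabla g$, with ${\cal E}(f)={\cal E}(f,f)$. The sum runs over unordered pairs $\{y,y'\}$ of configurations, $W=\pi(y)(P+r'K)(y,y')$, and $\nabla f=f(y)-f(y')$. Since ${\cal E}\ge\chi{\cal G}_\pi$, Eq.~(\ref{poincare}) gives
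\begin{equation}
{\cal E}_K(f)\le t_*{\cal E}(f)\quad\text{for all }f .
\label{form}
\end{equation}

Fix $x\notin B$. Let $u$ and $v$ vanish on $B$ and satisfy
\begin{equation}
{\cal E}(u,g)=s\langle(f-u)g\rangle_\pi,\qquad{\cal E}(v,g)=g(x)-s\langle vg\rangle_\pi
\label{weak}
\end{equation}
for all $g$ vanishing on $B$. Then $u$ is the resolvent applied to $f$. The quantity $\pi(y)v(y)$ is the mean time spent at $y$, starting from $x$, before absorption or an independent exponential time of rate $s$. Hence $0\le u\le1$, $v\ge0$, and $s\langle v\rangle_\pi\le1$. Differentiating the first equation and taking $g=v$ gives $du(x)/dr'=-{\cal E}_K(v,u)$.

The function $v$ can be exponentially large. We control it with a logarithmic test function, a device familiar from Harnack inequalities \cite{Moser}. Put $\phi=(v+1/s)^{1/2}$. The elementary inequality $(\nabla\phi)^2\le\frac14\nabla(\phi^2)\,\nabla\ln\phi^2$ and the choice $g=\ln(1+sv)$ give
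\begin{equation}
{\cal E}(\phi)\le\tfrac14\ln[1+sv(x)]\le\ell/4 .
\end{equation}
Denote the mean over the two members of a pair by a bar. The choices $g=uv$ and $g=u^2$ give
\begin{equation}
2\sum W\,\bar v\,(\nabla u)^2=2{\cal E}(u,uv)-{\cal E}(v,u^2)=s\langle v(2fu-u^2)\rangle_\pi-u(x)^2\le1 ,
\end{equation}
and $g=u$ gives ${\cal E}(u)\le s/4$. As $(\bar\phi)^2\le\bar v+1/s$, it follows that $\sum W(\bar\phi)^2(\nabla u)^2\le\frac34$. The function $\xi=\phi\,(u-\frac12)$ has $\nabla\xi=\bar\phi\,\nabla u+(\bar u-\frac12)\nabla\phi$, so ${\cal E}(\xi)^{1/2}\le\sqrt3/2+\sqrt\ell/4$. Finally,
\begin{equation}
\nabla v\,\nabla u=2\bar\phi\,\nabla\phi\,\nabla u=2\nabla\phi\,\nabla\xi-(2\bar u-1)(\nabla\phi)^2 .
\end{equation}
Sum this identity with the conductances of $K$, and apply the Cauchy-Schwarz inequality and Eq.~(\ref{form}). The result is
\begin{equation}
|{\cal E}_K(v,u)|\le t_*\bigl[2{\cal E}(\phi)^{1/2}{\cal E}(\xi)^{1/2}+{\cal E}(\phi)\bigr]\le\tfrac12t_*\bigl(\sqrt{3\ell}+\ell\bigr)\le t_*(1+\ell).
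\end{equation}
Integration over $r'$ proves Eq.~(\ref{first}).

The second estimate specifies how accurately the flows must be known. Regard the labels and $\partial$ as an electrical network with conductances $C$. Its energy is ${\cal C}(g)=\sum C_{ab}(g_a-g_b)^2$, summed over unordered pairs, with $g_\partial=0$. Its effective resistances are $R_{ab}=\sup_g(g_a-g_b)^2/{\cal C}(g)$. As in graph sparsification \cite{SS}, these set the scale of the tolerable errors. Suppose that for all distinct nodes, including $\partial$, and all labels,
\begin{equation}
|\hat C_{ab}-C_{ab}|\le\delta/R_{ab},\qquad|\hat w_a-w_a|\le\delta w_a .
\label{tolerance}
\end{equation}
Then the resolvents $\tilde U$ and $\hat U$ of the exact and measured projected chains obey
\begin{equation}
\max_a|\hat Uf(a)-\tilde Uf(a)|\le2\delta M^2\qquad(s>0,\ 0\le f\le1).
\label{second}
\end{equation}

Indeed, fix a label $c$ and define $v$ as in Eq.~(\ref{weak}), now with ${\cal C}$, $w$, and $c$ in place of ${\cal E}$, $\pi$, and $x$. With $\hat u=\hat Uf$, the defining equations give
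\begin{equation}
\hat u(c)-\tilde Uf(c)=({\cal C}-\hat{\cal C})(v,\hat u)+s\sum_a(\hat w_a-w_a)(f_a-\hat u_a)v_a .
\end{equation}
The last term is at most $\delta$ in modulus. For two nodes with $v_a>v_b$, take $g=\min\{(v-v_b)_+,\,v_a-v_b\}$. Then
\begin{equation}
(v_a-v_b)^2/R_{ab}\le{\cal C}(g)\le{\cal C}(v,g)\le g_c\le v_a-v_b ,
\end{equation}
so $|v_a-v_b|\le R_{ab}$. Since $0\le\hat u\le1$, each of the at most $M^2$ pairs contributes at most $\delta$ to the first term. This proves Eq.~(\ref{second}).

The third estimate shows that the tolerance (\ref{tolerance}) can be met cheaply. For every sequence, and for every pair of nodes including $\partial$,
\begin{equation}
0\le YR_{ab}\le\frac{2M'(4M+11t_*)}{r\gamma},\qquad\gamma=\frac{e^{-D^2-k}}M .
\label{third}
\end{equation}
To see this, we first bound the resistances between nearby nodes. Given $g$, let $G(x)=\sum_a\kappa_a(x)g_a$ outside $B$ and $G=0$ on $B$. Stationarity and the Cauchy-Schwarz inequality give
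\begin{align}
{\cal C}(g)&=r\sum_aw_ag_a^2-r\langle G(X_0)G(X_j);\ \text{the segment avoids }B\rangle\nonumber\\
&\ge r\sum_aw_ag_a^2-r\langle G^2\rangle_\pi=r\sum_{x,a}\pi(x)\kappa_a(x)[g_a-G(x)]^2 .
\end{align}
Keep only the terms of two neighboring labels $c,c'$, using $\kappa_{c'}\ge\kappa_c/2$, or only those of one label $c$ with $x\in B$. This yields
\begin{equation}
R_{cc'}\le\frac4{rw_c},\qquad R_{c\partial}\le\frac1{rw_c\pi_c(B)} .
\label{local}
\end{equation}

Now let $c_i$ be a label nearest to $m(X_i)$. Then $\kappa_{c_i}(X_i)$ and $\kappa_{c_i}(X_{i+1})$ are both at least $\gamma$. One can walk along the grid from any label to $c_i$ so that $\kappa(X_i)$ never decreases. Join $a$ to $c_0$, each $c_i$ to $c_{i+1}$, and $b$ to $c_j$ by such walks. Every label $c$ on them has $\kappa_c(X_i)\ge\gamma\kappa_*$ for some $i$. Since $\psi\ge\kappa_c/w_c$, it has $w_c\ge\gamma\kappa_*/\Psi$. Erasing loops leaves fewer than $M$ edges. The triangle inequality for resistances and Eq.~(\ref{local}) then give
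\begin{equation}
R_{ab}\le\frac{4M\Psi}{r\gamma\kappa_*}.
\label{walk}
\end{equation}

For absorption, choose $i$ with $X_i\in B$ and put $c=c_i$. The resistance $R_{ac}$ obeys the same bound (\ref{walk}). Let $\lambda$ be the smallest sampled value with $\pi_{c\lambda}(B)\ge\frac12$, which exists by the choice of $\lambda_{\max}$. We claim that
\begin{equation}
Z_{c\lambda}\le11t_*e^{\lambda N}w_c\pi_c(B).
\label{boundary}
\end{equation}
For $\lambda=0$ this is immediate. Otherwise, the last step in $\lambda$ changed probabilities by a factor of at most $e$, so the complement of $B$ still has probability at least $1/(2e)$. The indicator of $B$ thus has variance at least $1/(4e)$, while its Dirichlet form is at most $\pi_{c\lambda}(n=N)$. Equation (\ref{poincare}) gives $\pi_{c\lambda}(n=N)\ge1/(11t_*)$, which implies Eq.~(\ref{boundary}). Hence
\begin{equation}
\Psi\ge\frac{\gamma e^{\lambda N}}{Z_{c\lambda}}\ge\frac{\gamma}{11t_*w_c\pi_c(B)},
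\end{equation}
and Eq.~(\ref{local}) gives $R_{c\partial}\le11t_*\Psi/(r\gamma)$. Adding the two resistances and using Eq.~(\ref{Y}) proves Eq.~(\ref{third}).

The right-hand side of Eq.~(\ref{third}) is polynomial. Take $\delta=\eta/(2zM^2)$. By Hoeffding's inequality, polynomially many sequences, each of mean length $2/r$, determine all the flows to within $\delta/(2R_{ab})$. The resistances themselves need not be known. Replacing the $Z_{a\lambda}$ by estimates of relative accuracy $\delta/4$ changes each $Y$ by a relative amount of at most $\delta/4$. Because $C_{ab}\le1/R_{ab}$, Eq.~(\ref{tolerance}) follows.

It remains to combine the estimates. Call two functions of $t$ {\em close} if they satisfy Eq.~(\ref{main}), with $O(\eta)$ in place of $\epsilon$, for $t\ge z/r$. For any absorbing chain, $U^z1$ is the probability of surviving a sum of $z$ independent exponential times of rate $s=z/t$. By Chebyshev's inequality this sum lies within $(1\pm\eta)t$ with probability at least $1-\eta$. Thus $U^z1$ is close to the survival function. Resolvents are contractions in the maximum norm and preserve $0\le f\le1$, so Eqs.~(\ref{first}) and (\ref{second}) telescope to
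\begin{equation}
|U'^z1-U^z1|\le\eta,\qquad|\hat U^z1-\tilde U^z1|\le\eta .
\end{equation}

Let $I$ be the number of labels drawn before absorption. It has the same distribution in the interrupted dynamic and in the projected chain. In each, $I\ge j$ exactly when the lifetime is at least the time of the $j$th event of a Poisson process of rate $r$. Chebyshev's inequality, with $j=\lceil rt\rceil\ge z$, shows that both survival functions are close to ${\rm Prob}(I\ge rt)$. A bounded number of close pairs therefore links $S(t)$ to the output (\ref{output}) for $t\ge2z/r$. Property 1 follows when $\eta/\epsilon$ is a sufficiently small constant.

For the moments we also need a time scale. Let $S_{\max}(t)$ be the maximum of $S(t)$ over initial configurations. All the above bounds are uniform in the initial state. Starting from a label means starting from a mixture of configurations, and conversely, up to one interruption. Hence $\max_a\hat U^z1(a)$ approximates $S_{\max}$ in the sense of Eq.~(\ref{main}) for $t\ge2z/r$.

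Run the method once with $\epsilon=1/10$, and let $t_1$ be the value of $2z/r$ in this run. Double $t$, starting at $t_1$, until the estimate of $S_{\max}$ is at most $\frac14$, and call the result $t_2$. This takes polynomially many doublings, because $\ln\tau_{\max}$ is polynomially bounded. Then $S_{\max}(2t_2)\le\frac12$, and the Markov property gives $S(2jt_2)\le2^{-j}$. Either $t_2=t_1$, or $S_{\max}(0.45\,t_2)\ge0.15$. Since $\tau_{\max}\ge1$, in both cases $t_2=O(t_1\tau_{\max})$.

Now repeat the run with accuracy $\epsilon'$ and evaluate $\langle T^p\rangle=\int pt^{p-1}S(t)\,dt$ with $\hat S$ in place of $S$. Use steps of size $\epsilon't_2$, and truncate at a suitable multiple of $t_2\ln(1/\epsilon')$. By Eq.~(\ref{main}) and the monotonicity of $S$, the error is $O[\epsilon'\ln^p(1/\epsilon')\,t_2^p]$. An $\epsilon'$ which is inverse polynomial in $t_1/\epsilon$ gives property 2. For an Ising ferromagnet, the Glauber and Metropolis dynamics admit a coupling which preserves the order of configurations \cite{Liggett}. The set $B$ is increasing, so the state with all spins $0$ has the longest lifetime. Thus $\tau_{\max}^p=\tau^p\le\langle T^p\rangle$, which gives property 3.

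The limits of the result should be stated. It does not cover the purely nearest-neighbor cubic model below its critical temperature, which was the example of Ref.~\cite{KNR}. The proof does apply there, with $m$ chosen freely and a cost polynomial in the relaxation times of the ensembles $\pi_{a\lambda}$, but we have no polynomial bound on those times. For $q\ge3$, a rarely visited and long-lived phase may make $\tau_{\max}$ much larger than $\tau$. Property 1 then still controls the distribution, but property 2 does not give a small relative error. Finally, the degree of the polynomial grows linearly with $k$ and has not been optimized, and we report no simulations.

In summary, we have replaced forced escapes by short unforced segments shot from equilibrium ensembles of a smeared order parameter. The projected flows define a chain which is exact for a rarely resampled dynamic, and the resampling changes the lifetime distribution by an amount independent of the barriers. For models of the form (\ref{model}) which satisfy Eq.~(\ref{fast}), this gives the entire distribution at polynomial cost, from any initial configuration and in arbitrarily weak fields. For the Ising ferromagnets among them, it also gives the mean and all higher moments to any relative accuracy.

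\end{document}
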